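# Sharp bounds on the black hole chemical potential and the limits of extensivity with variable Newton constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the Newton constant varies, black hole entropy becomes a first order homogeneous function of the extensive variables, which include $N\propto 1/G$. Standard thermodynamics also requires superadditivity, and this forces the chemical potential $\mu$ conjugate to $N$ to be non-positive. We determine when this is possible for static spherical charged black holes in any dimension $d\ge4$, with arbitrary neutral matter obeying only the null energy condition. For $\Lambda\ge0$ we prove $\mu N\ge TS/(d-3)$, so superadditivity always fails. For $\Lambda\le0$ and subcritical electric potential $\Phi$, we find the exact range of $(S,\mu)$ at given $\Phi$ and $M-\Phi Q$. It is an open rectangle together with one corner, which is the Reissner–Nordström(–AdS) black hole. Consequently, no such matter can lower the Hawking–Page threshold for superadditivity. The bound on $\mu$ extends to rotating black holes with equal spins.

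## 1 Introduction

Following the restricted phase space formalism for AdS black holes [1, 2], Wang and Zhao [3] showed that a variable Newton constant makes the first law and the Euler relation compatible for flat and de Sitter asymptotics as well. Their construction has since been extended to higher curvature gravities [4], to general diffeomorphism invariant theories [5] and to finite boundaries [6]. These works establish homogeneity. It is natural to ask about the other property of an extensive entropy, namely that it cannot be increased by splitting the system into parts [7, 8].

The answer is controlled by the sign of $\mu$. For the Schwarzschild family, it was observed in [3] that $\mu>0$ if $\Lambda\ge0$, and that $\mu$ changes sign at the Hawking–Page point [9] if $\Lambda<0$. The purpose of this work is to replace these observations by sharp bounds that hold without knowing the solution or the matter Lagrangian. We assume only the null energy condition (NEC). The choice matters for hairy black holes. A static scalar field obeys the NEC for any potential, but it violates the dominant energy condition where the potential is negative and the strong one where it is positive.

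The closest earlier results are the following, written with $G=1$.

- Heusler [10] proved $M\ge2TS$, and a charged refinement, for asymptotically flat spherical black holes in $d=4$ under the dominant energy condition.
- Under the NEC, Yang, Li and Cai [11] proved $3M\ge2TS+\sqrt{S/\pi}$ and the Penrose inequality $2M\ge\sqrt{S/\pi}$ for the same geometries. Lu, Lü and Yang [12] recently proved a counterpart of the first inequality for planar AdS black holes. The inequalities of [11] allow $TS$ to approach $3M/2$, so they do not fix the sign of $\mu$.
- Xiao and Yang [13] obtained Penrose inequalities under the NEC in AdS, including a charged version at given horizon area and potential. It bounds $M$, whereas $\mu$ involves $M-\Phi Q$.

We obtain optimal bounds on both $TS$ and $S$ in terms of $M-\Phi Q$, and show that the NEC imposes no further relation between these quantities. The function $X$ used below, and its use in a monotonicity argument, come from [11]. The new steps are a comparison in the affine radius instead of the area radius, and a monotonic quantity adapted to fixed $\Phi$.

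## 2 Homogeneity, superadditivity and the chemical potential

Consider the action

$$
I=\frac1{16\pi G}\int \mathrm d^dx\sqrt{-g}\,\left(R-2\Lambda-F_{ab}F^{ab}+\mathcal L_{\rm m}\right),\qquad N=\frac{L^{d-2}}G,
$$

where $L$ is a fixed length and $\mathcal L_{\rm m}$ depends neither on $G$ nor on the Maxwell field. The field equations do not contain $G$. For a given solution, $M,S,Q,J$ are therefore proportional to $N$, while $T,\Phi,\Omega$ are independent of it. Along any family obeying the first law at fixed $G$, this gives the known relations [3, 5]

$$
\mathrm dM=T\mathrm dS+\Phi\,\mathrm dQ+\Omega\,\mathrm dJ+\mu\,\mathrm dN,\qquad \mu N=E-TS,\qquad E\equiv M-\Phi Q-\Omega J. \tag{1}
$$

Thus $\mu N$ is the grand potential, or $T$ times the Euclidean action. For an individual solution we take the second relation as the definition of $\mu$.

Now take seriously the premise that $N$ counts constituents which can be shared between subsystems. With $Y=(M,Q,J,N)$, an equilibrium entropy must be superadditive,

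$$
S(Y_1+Y_2)\ge S(Y_1)+S(Y_2).
$$

For a homogeneous function this is equivalent to concavity [8]. We call an entropy with both properties *fully extensive*.

Empty space is a state with $M=Q=J=S=0$ and arbitrary $N$. (For $\Lambda>0$ we count only the event horizon entropy, as in [3].) Splitting off a small amount $\delta N$ of empty space changes the entropy of a black hole by $\mu\,\delta N/T$, according to (1). A black hole can therefore be an equilibrium state of a fully extensive system only if

$$
\mu\le0. \tag{2}
$$

## 3 Thermodynamics with null energy matter

Put

$$
n=d-3,\qquad c=-\frac{2\Lambda}{(d-1)(d-2)},\qquad U=\frac{\omega}{16\pi G}\propto N,
$$

where $\omega$ is the area of the unit $(d-2)$-sphere. A static spherical black hole can be written as

$$
\mathrm ds^2=-h\,\mathrm dt^2+\frac{\mathrm d\lambda^2}{h}+r(\lambda)^2\mathrm ds^2_{S^{n+1}},
$$

where $\lambda$ is an affine parameter on radial light rays. A prime denotes $\mathrm d/\mathrm d\lambda$. We assume that $h$ and $r>0$ are smooth up to a horizon $\lambda_h$, with $h(\lambda_h)=0$, $h'(\lambda_h)>0$, and $h>0$ in the exterior. At infinity we require

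$$
h=cr^2+1-\frac{2m}{r^n}+o(r^{-n}),\qquad r'=1+O(r^{-n-\sigma}). \tag{3}
$$

The expansion of $h$ may be differentiated once. Here $\sigma>0$, with $\sigma>2$ if $\Lambda\neq0$, so that $m$ is the usual mass parameter. We fix the origin of $\lambda$ by $\lambda-r\to0$. Then also $\lambda^n-r^n\to0$.

For $\Lambda>0$ the exterior ends at a cosmological horizon. We assume that the solution continues beyond it as an electrovacuum, where $r=\lambda$ and (3) applies.

The electric field is $\sqrt{n(n+1)/2}\;e/r^{n+1}$ with constant $e$, and we may take $e\ge0$. Define

$$
A(\lambda)=ne\int_{\lambda_h}^\lambda\frac{\mathrm du}{r(u)^{n+1}},\qquad \varphi=A(\infty),\qquad \varepsilon=m-e\varphi,\qquad X=r^{n+3}\left(\frac h{r^2}\right)'.
$$

The thermodynamic quantities are

$$
M=2(n+1)Um,\qquad \Phi=\sqrt{\tfrac{n+1}{2n}}\,\varphi,\qquad E=2(n+1)U\varepsilon,\qquad S=4\pi Ur_h^{n+1},\qquad TS=UX_h,
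$$

where the subscript $h$ denotes the value on the horizon. We write $k^2=1-\varphi^2$, and call the potential subcritical if $\varphi<1$.

The simplest example is the Reissner–Nordström (RN) solution with cosmological constant. If its horizon radius is $r_0$, then $e=\varphi r_0^n$ and

$$
2\varepsilon=k^2r_0^n+cr_0^{n+2},\qquad X_h=X_0(r_0)\equiv nk^2r_0^n+(n+2)cr_0^{n+2}. \tag{4}
$$

Its entropy and chemical potential are

$$
S_0=4\pi Ur_0^{n+1},\qquad \mu_0N=U\left(k^2r_0^n-cr_0^{n+2}\right). \tag{5}
$$

We now allow any additional neutral stress tensor obeying the NEC, and establish two statements.

**(I)** *If $\Lambda\ge0$, then*

$$
(d-3)E\ge(d-2)TS,\qquad\text{that is,}\qquad \mu N\ge\frac{TS}{d-3}>0. \tag{6}
$$

*Equality holds only for the asymptotically flat RN solution.*

**(II)** *If $\Lambda\le0$ and $\varphi<1$, then $E>0$. Fix $N$, $\Phi$ and $E$, and define $r_0,S_0,\mu_0$ by (4) and (5). The possible values of $(S,\mu)$ are exactly the point $(S_0,\mu_0)$, attained only by the RN solution, and the open rectangle*

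$$
0<S<S_0,\qquad \mu_0<\mu<E/N. \tag{7}
$$

This section proves (I) and the bounds on $\mu$ in (II). The next one completes the proof of (II).

In an orthonormal frame with time direction $0$, radial direction $1$ and any tangential direction $i$,

$$
R_{00}=\frac{(r^{n+1}h')'}{2r^{n+1}},\qquad R_{ii}=\frac n{r^2}-\frac{(hr^nr')'}{r^{n+1}},\qquad R_{00}+R_{11}=-(n+1)\frac{hr''}r.
$$

Let $\rho,p_r,p_t$ be the density and pressures of the additional matter. The Einstein equations and the NEC give

$$
-(n+1)\,hr''/r=8\pi G(\rho+p_r)\ge0, \tag{8}
$$

$$
X'+2nr^{n-1}-2(n+1)eA'=16\pi G\,r^{n+1}(\rho+p_t)\ge0. \tag{9}
$$

Beyond a cosmological horizon both left hand sides vanish.

By (8), $r$ is concave. Together with (3), this yields

$$
r'\ge1,\qquad r\le\lambda,\qquad r'/r\ge1/\lambda. \tag{10}
$$

In particular, $\lambda/r$ is non-increasing and tends to $1$. Hence

$$
\lambda^n(\varphi-A)=ne\int_1^\infty\left(\frac{\lambda s}{r(\lambda s)}\right)^{n+1}\frac{\mathrm ds}{s^{n+1}}
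$$

is non-increasing and tends to $e$. It follows that

$$
A\ge\varphi\left[1-(\lambda_h/\lambda)^n\right],\qquad z\equiv\lambda_h^n-e\varphi\ge k^2\lambda_h^n. \tag{11}
$$

By (9) and (10), the function

$$
W=X+2\lambda^n-2(n+1)eA
$$

is non-decreasing. By (3), $X+2\lambda^n\to2(n+2)m$. The inequality $W(\lambda_h)\le W(\infty)$ therefore reads

$$
X_h+2z\le2(n+2)\varepsilon. \tag{12}
$$

The key step is a second bound on $X_h$, in which $z$ enters with the opposite sign. We use the identity

$$
\left(\frac{hr^{n+1}}{\lambda^{n+3}}\right)'=\frac X{\lambda^{n+3}}+(n+3)\frac{hr^{n+1}}{\lambda^{n+3}}\left(\frac{r'}r-\frac1\lambda\right). \tag{13}
$$

The last term is non-negative in the exterior by (10), and it vanishes beyond a cosmological horizon. The function being differentiated runs from $0$ to $c$. Moreover, $W\ge W(\lambda_h)$ and (11) give

$$
X\ge X_h-2(\lambda^n-\lambda_h^n)+2(n+1)e\varphi\left[1-(\lambda_h/\lambda)^n\right].
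$$

With the weight $\lambda^{-n-3}$ on $(\lambda_h,\infty)$, the mean of $\lambda^n$ is $(n+2)\lambda_h^n/2$, and the mean of $(\lambda_h/\lambda)^n$ is $(n+2)/(2n+2)$. Integrating (13) thus gives

$$
X_h\le nz+(n+2)c\lambda_h^{n+2}. \tag{14}
$$

Equality requires the last term of (13) to vanish, so $r=\lambda$. It also requires $W$ to be constant. These two conditions integrate to the RN solution.

Eliminating $z$ between (12) and (14), we find

$$
2n\varepsilon\ge X_h-2c\lambda_h^{n+2}.
$$

For $c\le0$ this is (6), and equality requires $c=0$ together with equality in (14). This proves (I).

Now let $c\ge0$ and $k>0$. Then $z>0$ by (11), and $\varepsilon>0$ by (12). Define $r_1$ by $z=k^2r_1^n$, so that $\lambda_h\le r_1$. Using (4), the bounds (14) and (12) imply respectively

$$
X_h\le X_0(r_1),\qquad X_h\le X_0(r_0)+2k^2(r_0^n-r_1^n).
$$

The function $X_0$ is strictly increasing. Using the first inequality if $r_1\le r_0$, and the second otherwise, we obtain

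$$
X_h\le X_0(r_0),\qquad\text{that is,}\qquad \mu\ge\mu_0. \tag{15}
$$

Equality forces $r_1=r_0$ and equality in (14), so it characterizes the RN solution. The upper bound $\mu<E/N$ is simply $TS>0$.

## 4 The entropy bound and the full range

We next prove, for $\varphi<1$, that

$$
2\varepsilon\ge k^2r_h^n+cr_h^{n+2}. \tag{16}
$$

For $c\ge0$ this is the statement $S\le S_0$.

Introduce

$$
D=\frac e{r^n}+Ar'-\varphi,\qquad P=X-2(n+1)eA+2\varphi Ar^n.
$$

Since $D'=Ar''\le0$ and $D(\infty)=0$, we have $D\ge0$. From (9) and (10),

$$
P'\ge-2nr^{n-1}+2n\varphi r^{n-1}(\varphi+D)\ge-2nk^2\lambda^{n-1}+2n\varphi r^{n-1}D.
$$

At infinity $Ar^n-\varphi\lambda^n\to-e$, so $P+2k^2\lambda^n\to2(n+2)\varepsilon$. Therefore

$$
P(\lambda)\le2(n+2)\varepsilon-2k^2\lambda^n-2n\varphi\int_\lambda^\infty r^{n-1}D\,\mathrm du. \tag{17}
$$

Direct differentiation also gives

$$
\left(\frac{h-A^2}{r^2}\right)'=\frac{P+2Ar^nD}{r^{n+3}}, \tag{18}
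$$

and $(h-A^2)/r^2$ runs from $0$ to $c$.

Let $Z(\lambda)=\int_\lambda^\infty r^{-n-3}\mathrm du$ and $Z_0=r_h^{-n-2}/(n+2)$. By (10),

$$
\lambda^{-n-2}\le(n+2)Z\le r^{-n-2}. \tag{19}
$$

Let $\nu$ be the measure $r^{-n-3}\mathrm d\lambda$ supplemented by a point mass $Z_0-Z(\lambda_h)\ge0$ at the horizon. Its total mass is $Z_0$. Since $P(\lambda_h)=X_h>0$, integration of (18) gives

$$
c\le\int P\,\mathrm d\nu+2\int \frac{AD}{r^3}\,\mathrm d\lambda.
$$

Inserting (17) and exchanging the order of integration, we get

$$
c\le\frac{2\varepsilon}{r_h^{n+2}}-2k^2\int\lambda^n\mathrm d\nu-2\int\frac D{r^3}\Big[n\varphi r^{n+2}(Z_0-Z)-A\Big]\mathrm d\lambda. \tag{20}
$$

The square bracket is non-negative. To see this, regard $r'$ as a non-increasing function $g(r)$. Then

$$
r^n(\varphi-A)=ne\int_1^\infty\frac{\mathrm ds}{s^{n+1}g(rs)}
$$

is non-decreasing. With $y=r/r_h\ge1$, this fact and (19) give

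$$
A\le\varphi(1-y^{-n})\le n\varphi\log y\le\frac{n\varphi}{n+2}\left(y^{n+2}-1\right)\le n\varphi r^{n+2}(Z_0-Z).
$$

For the remaining integral, put $x=\lambda_h/r_h$. By (19) and the inequality of arithmetic and geometric means,

$$
\int\lambda^n\mathrm d\nu=\lambda_h^nZ_0+n\int_{\lambda_h}^\infty\lambda^{n-1}Z\,\mathrm d\lambda\ge\frac{2x^n+nx^{-2}}{2(n+2)r_h^2}\ge\frac1{2r_h^2}.
$$

Thus (20) implies (16). Equality requires $x=1$, which by (10) means $r=\lambda$ everywhere. It also requires equality in (17), and hence in (9). The solution is then RN.

Since $e\ge\varphi r_h^n$, (16) implies $2m\ge(1+\varphi^2)r_h^n+cr_h^{n+2}$. It therefore strengthens the comparison of $M$ at equal area and potential studied in [13].

It remains to realize every point of (7). Fix $c\ge0$, $0\le\varphi<1$ and $\varepsilon>0$, together with target values $0<r_h<r_0$ and $0<X_h<X_0(r_0)$. We place a thin smooth layer of matter just outside the horizon.

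Choose a smooth convex function $\beta(s)$ with $\beta=0$ for $s\le0$ and $\beta(1)=1$. For $R$ near $r_0$ and small $\eta>0$, set

$$
\lambda_h=R-\eta,\qquad s=\frac{R-\lambda}\eta,\qquad r=\lambda-(\lambda_h-r_h)\beta(s).
$$

This $r$ is increasing and concave. It equals $r_h$ at $\lambda_h$, and equals $\lambda$ for $\lambda\ge R$.

Choose $e$ so that $A(\infty)=\varphi$, and put $m=\varepsilon+e\varphi$. Since $r\ge r_h$, the layer contributes only $O(\eta)$ to $A$, so $e=\varphi R^n+O(\eta)$. The RN functions with parameters $m,e$ then satisfy

$$
h_{\rm RN}(R)=k^2+cR^2-\frac{2\varepsilon}{R^n}+O(\eta),\qquad X_{\rm RN}(R)=2(n+2)\varepsilon-2k^2R^n+O(\eta).
$$

Define

$$
X=X_{\rm RN}(R)+\int_\lambda^R\left[2nr^{n-1}-2(n+1)eA'\right]\mathrm du-B\beta(s),\qquad h=r^2\int_{\lambda_h}^\lambda\frac X{r^{n+3}}\,\mathrm du,
$$

with the constant $B$ fixed by $X(\lambda_h)=X_h$. Because $X_{\rm RN}(R)$ is close to $X_0(r_0)>X_h$, we have $B>0$. The left hand side of (9) equals $(B/\eta)\,\mathrm d\beta/\mathrm ds\ge0$. In the layer, $X$ is uniformly bounded and $X\ge X_h-O(\eta)>0$, so $h>0$ there and $h(R)=O(\eta)$.

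For $\lambda\ge R$ we have $X=X_{\rm RN}$, so $h=h_{\rm RN}$ there provided that $h(R)=h_{\rm RN}(R)$. The leading part of $h_{\rm RN}(R)$ changes sign at $R=r_0$. For small $\eta$, the intermediate value theorem therefore supplies an $R$ near $r_0$ at which this matching condition holds.

There is no further horizon. Indeed, $X_{\rm RN}$ is concave in $\lambda^n$ and positive at $R$, so $h/\lambda^2$ first increases and then decreases to $c\ge0$. The Einstein equations now define a smooth conserved stress tensor, supported in the layer, which obeys the NEC by (8) and (9). This completes the proof of (II).

## 5 Rotating black holes

The bound on $\mu$ survives rotation. Let $d$ be odd, $\Lambda\le0$ and $Q=0$, and consider the equal spin metrics

$$
\mathrm ds^2=-h\,\mathrm dt^2+\frac{\mathrm d\lambda^2}h+b^2(\mathrm d\psi+\mathcal B-w\,\mathrm dt)^2+a^2\mathrm ds^2_{\mathbb{CP}^{n/2}}.
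$$

Here $h,a,b,w$ depend on $\lambda$, and $(\mathrm d\psi+\mathcal B)^2+\mathrm ds^2_{\mathbb{CP}^{n/2}}$ is the unit sphere. Define $r$ by $v\equiv ba^n=r^{n+1}$.

We assume a regular horizon as before and Myers–Perry(–AdS) asymptotics [14], for which (3) holds, $w\to0$ and $M=2(n+1)Um$. The matter obeys the NEC and carries no angular momentum, $T^t{}_\psi=0$. Scalar fields depending only on $\lambda$ are an example. The equation $R^t{}_\psi=0$ says that $j=-b^2vw'$ is constant, and we have

$$
J=Uj,\qquad \Omega=w(\lambda_h),\qquad TS=UX_h.
$$

The Raychaudhuri equation for light rays with zero angular momentum gives $b''/b+na''/a\le0$. Since

$$
(n+1)\frac{r''}r=\frac{b''}b+n\frac{a''}a-\frac n{n+1}\left(\frac{b'}b-\frac{a'}a\right)^2,
$$

$r$ is again concave, and (10) holds.

In the orthonormal frame of observers with zero angular momentum,

$$
R_{00}=\frac{(vh'+jw)'}{2v},\qquad \sum_{i}R_{ii}=\mathcal R-\frac{(hv'-jw/2)'}v,
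$$

where the sum is over the $n+1$ tangential directions. The scalar curvature of the squashed sphere is

$$
\mathcal R=\frac{n}{r^2}\,\xi^{1/(n+1)}(n+2-\xi)\le\frac{n(n+1)}{r^2},\qquad \xi=b^2/a^2.
$$

Averaging the NEC over the null vectors $e_0\pm e_i$ gives $\sum_i(R_{00}+R_{ii})\ge0$. Hence

$$
X'+2nr^{n-1}\ge-\frac{n+2}{n+1}\,jw'=\frac{n+2}{n+1}\,\frac{j^2}{b^2v}\ge0.
$$

Integration from the horizon to infinity yields (12), with $z=\lambda_h^n$ and $2(n+1)U\varepsilon=M-\Omega J$. Also, $X+2\lambda^n$ is non-decreasing, so (13) yields (14) with $e=0$.

Consequently (15), and (6) when $\Lambda=0$, hold with $E=M-\Omega J$ and $k=1$. At given $M-\Omega J$, the non-rotating Schwarzschild(–AdS) black hole has the least chemical potential.

## 6 Understanding extensivity

We can now return to the condition (2). By (6), no flat or de Sitter black hole in the classes considered satisfies it. Their entropy is homogeneous, but no choice of null energy matter makes it superadditive. Their Euclidean action $\mu N/T$ is at least $S/(d-3)$, which also excludes a Hawking–Page transition.

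For $\Lambda<0$, write $c=1/\ell^2$ and take $\varphi<1$. By (15) and (5), $\mu\le0$ requires $r_0\ge k\ell$, that is,

$$
E\ge E_{\rm HP}=2(d-2)\,U k^{d-1}\ell^{d-3}.
$$

For static black holes, (16) gives in addition

$$
\mu N\ge U\Big[(n+1)\big(k^2r_h^n+r_h^{n+2}/\ell^2\big)-4\pi Tr_h^{n+1}\Big]\ge(T_{\rm HP}-T)S,\qquad T_{\rm HP}=\frac{(d-2)k}{2\pi\ell}. \tag{21}
$$

The second step uses $k^2/r_h+r_h/\ell^2\ge2k/\ell$. Thus $\mu\le0$ also requires $T\ge T_{\rm HP}$.

The quantities $E_{\rm HP}$ and $T_{\rm HP}$ are the Hawking–Page values of the RN–AdS family [9, 15], so both thresholds are optimal. For $T\ge T_{\rm HP}$, the middle expression in (21) is minimized over $r_h$ by the large RN–AdS black hole at the same $T$ and $\Phi$. No hairy black hole in our static class has a lower chemical potential.

In the neutral static AdS sector, the fully extensive entropy can be written down explicitly. Let $S_{\rm eq}(M,N)$ be the supremum of the total entropy over all finite splittings of $(M,N)$ into NEC black holes and empty space. Then

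$$
S_{\rm eq}(M,N)=\begin{cases}M/T_{\rm HP},& M\le E_{\rm HP}(N),\\[2pt] S_0(M,N),& M\ge E_{\rm HP}(N).\end{cases} \tag{22}
$$

To prove this, note that $S_0$ is concave in $M$ for $r_0\ge\ell$, where the temperature increases with $r_0$. Its tangent at $r_0=\ell$ is $M/T_{\rm HP}$, and by (21) with $T=T_{\rm HP}$ this line lies above $S_0$ everywhere. The right hand side of (22) is therefore homogeneous and concave, hence superadditive. By (16) it bounds the entropy of every part, so it bounds their sum.

Above the threshold, the bound is attained by one Schwarzschild–AdS black hole. Below it, the bound is attained by a Hawking–Page black hole using a fraction $M/E_{\rm HP}(N)$ of $N$, with the rest empty. This is the usual Maxwell construction, and it resembles partial deconfinement [16]. Here it is optimal over all the matter configurations at once.

## 7 Concluding remarks

A variable Newton constant provides homogeneity for all asymptotics. For the black holes studied here, the NEC restricts full extensivity to AdS and, at subcritical potential, to states at or above the Hawking–Page point. In four flat dimensions with $Q=0$ and $G=1$, statement (II) reduces to $2TS\le M$ and $\sqrt{S/\pi}\le2M$. Their sum is the inequality of [11], and the construction in section 4 shows that neither can be improved.

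The proofs use spherical symmetry or equal spins, and we make no claim for general stationary black holes. The rotating bound is not saturated when $J\neq0$, and the exact range has not been determined for $\Lambda>0$ or $\varphi\ge1$. The rectangle (7) is filled by stress tensors obeying the NEC, so a particular Lagrangian will generally realize only part of it. Finally, we do not expect the bounds at fixed $\Phi$ to extend to charged matter, which can condense and lower the grand potential [17].

## References

[1] M. R. Visser, *Holographic thermodynamics requires a chemical potential for color*, arXiv:2101.04145.

[2] Z. Gao and L. Zhao, *Restricted phase space thermodynamics for AdS black holes via holography*, arXiv:2112.02386.

[3] T. Wang and L. Zhao, *Black hole thermodynamics is extensive with variable Newton constant*, arXiv:2112.11236.

[4] X. Kong, T. Wang, Z. Gao and L. Zhao, *Restricted phase space thermodynamics for black holes in higher dimensions and higher curvature gravities*, arXiv:2208.07748.

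[5] X.-R. Chen, B. Wu and Z.-M. Xu, *Black hole thermodynamics from Iyer-Wald formalism with variable Newton's constant*, arXiv:2508.04446.

[6] B.-H. Huang and L. Zhao, *Large black holes at a finite distance: Quasi-local restricted phase space formalism*, arXiv:2605.07236.

[7] H. B. Callen, *Thermodynamics and an Introduction to Thermostatistics*, 2nd ed., Wiley (1985).

[8] F. Belgiorno, *Quasi-homogeneous thermodynamics and black holes*, arXiv:gr-qc/0210021.

[9] S. W. Hawking and D. N. Page, Commun. Math. Phys. **87** (1983) 577.

[10] M. Heusler, *A mass bound for spherically symmetric black hole spacetimes*, arXiv:gr-qc/9411054.

[11] R.-Q. Yang, L. Li and R.-G. Cai, *When null energy condition meets ADM mass*, arXiv:2205.08246.

[12] K.-P. Lu, H. Lü and R.-Q. Yang, *From specific heat bounds to Penrose-like inequalities: A unified thermodynamic perspective*, arXiv:2610.35264.

[13] Z.-Q. Xiao and R.-Q. Yang, *On Penrose inequality in holography*, arXiv:2204.12239.

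[14] H. K. Kunduri, J. Lucietti and H. S. Reall, *Gravitational perturbations of higher dimensional rotating black holes: Tensor perturbations*, arXiv:hep-th/0606076.

[15] A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, *Charged AdS black holes and catastrophic holography*, arXiv:hep-th/9902170.

[16] M. Hanada and J. Maltz, *A proposal of the gauge theory description of the small Schwarzschild black hole in AdS₅×S⁵*, arXiv:1608.03276.

[17] S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, *Holographic superconductors*, arXiv:0810.1563.
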